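\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\BD}{\mathbb D}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\oW}{\overline{\mathcal W}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bF}{\mathbf F}
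\newcommand{\bW}{\mathbf W}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ev}{ev}

\title[Darboux charts and Weyl algebra factors]{Darboux charts and Weyl algebra factors for generalized slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a complex reductive group $G$, a dominant coweight $\la$ and a coweight $\mu\leqslant\la$. Krylov and Perunov showed that for almost dominant $\mu$ the generalized slice $\oW^\la_\mu$ is, as a variety, the product of $\oW^\la_{\mu^+}$ and an affine space. We prove a local Poisson decomposition for arbitrary $\mu$: every point of a leaf $\CW^\nu_\mu\subset\oW^\la_\mu$ has a Zariski neighbourhood that is Poisson isomorphic to an open subset of $\oW^\la_\nu\times T^*\BA^{\langle\rho^\vee,\nu-\mu\rangle}$. A global decomposition exists exactly when $\mu$ is almost dominant. In that case we lift it to the quantized Coulomb branch algebras, with mass parameters, in all symmetrizable Kac--Moody types. More generally, we prove the Gaiotto--Witten duality for the quantized Coulomb branch of any gauge theory containing a $\GL_k$ node with $2k-1$ flavors.
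\end{abstract}
\maketitle

\section{Introduction}

\subsection{Generalized transversal slices}
Throughout, $G$ is a connected complex reductive group, $\la$ is a dominant coweight and $\mu\leqslant\la$ is a coweight. The generalized slice $\oW^\la_\mu$ of \cite{BFN} is an affine Poisson variety. Its symplectic leaves $\CW^\nu_\mu$ are indexed by the dominant $\nu$ with $\mu\leqslant\nu\leqslant\la$. It is the Coulomb branch $\CM(\la,\mu)$ of a quiver gauge theory \cite{BFN,NW}. This description provides a quantization $\CA(\la,\mu)$, and it makes sense for every symmetrizable Kac--Moody algebra.

Call $\mu$ \emph{almost dominant} if $\langle\beta^\vee,\mu\rangle\geqslant-1$ for all positive (real) roots $\beta^\vee$. For such $\mu$, in finite type, the main theorem of Krylov and Perunov \cite[Theorem~3.4]{KP} is an isomorphism of varieties
\begin{equation}\label{KP}
\oW^\la_\mu\simeq\oW^\la_{\mu^+}\times\BA^{2\hgt(\mu^+-\mu)},
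\end{equation}
where $\mu^+$ is the dominant Weyl conjugate of $\mu$ and $\hgt=\langle\rho^\vee,\cdot\rangle$. They determine the Poisson structure in these terms when $\la=\mu^+$ is minuscule \cite[Theorem~4.21]{KP}.

Several local statements are known for arbitrary $\mu$. Symplectic singularities are formally Poisson products along their leaves \cite{Kal}, and transversal slices in general Coulomb branches are described in \cite{Web}. Zhou \cite{Z} covers $\CW^\nu_\mu$ by open subsets of $\oW^\la_\mu$ that are products of $\oW^\la_\nu$ with open pieces of $\CW^\nu_\mu$; this is a statement about varieties. Kamnitzer, Pham and Weekes \cite[Theorem~1.2]{KPW} give a Poisson open embedding $T^*\C^\times\times\oW^\la_{\mu+\al_i}\hookrightarrow\oW^\la_\mu$ for each simple coroot $\al_i$. The images contain no torus fixed point, so they do not cover in general. This embedding is quantized for $\mathrm{SL}_n$, and for other $G$ conditionally on a reducedness conjecture \cite[Theorem~1.5]{KPW}. In type $A$, Butson and Nair \cite{BN} extend it to all positive coroots and deduce Zariski-local decompositions of Slodowy slices and finite $W$-algebras.

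\subsection{Main results and structure of the paper}
Section~\ref{defs} fixes notation and describes Coulomb branch algebras by difference operators. In Section~\ref{euclid} we show that one step of Euclid's algorithm relates the theories of $\GL_k$ and $\GL_{k-1}$.

In Section~\ref{global} we consider an arbitrary gauge theory containing a $\GL_k$ node with $m$ flavors. Let $\CA_k$ be its quantized Coulomb branch. We prove that inverting one monopole operator in $\CA_k$ gives $\CD_\hbar(\C^\times)\otimes\CA_{k-1}$ (Theorem~\ref{localization}). For $m=2k-1$ we prove that $\CA_k\simeq\CA_{k-1}\otimes\CD_\hbar(\BA^1)$ (Theorem~\ref{ugly}), which is the Coulomb branch form of a duality predicted in \cite{GW}. It follows that for almost dominant $\mu$, in any symmetrizable Kac--Moody type,
\begin{equation}\label{mainquantum}
\CA(\la,\mu)\simeq\CA(\la,\mu^+)\otimes\CD_\hbar\big(\BA^{\hgt(\mu^+-\mu)}\big)
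\end{equation}
(Theorem~\ref{almost}). Setting $\hbar=0$ in finite type and forgetting the bracket, one recovers~\eqref{KP}.

In Section~\ref{local} we drop the condition on $\mu$. For every $G$, $\la$, $\mu$ and every point $x\in\CW^\nu_\mu$ we construct a Zariski neighbourhood $\Omega\subset\oW^\la_\mu$ of $x$ and a Poisson open embedding
\begin{equation}\label{mainlocal}
\Omega\hookrightarrow\oW^\la_\nu\times T^*\BA^{\hgt(\nu-\mu)}
\end{equation}
(Theorem~\ref{darboux}). Thus the Darboux--Weinstein theorem holds for generalized slices in the Zariski topology. In particular, every leaf has an atlas of algebraic Darboux charts (Corollary~\ref{atlas}). Finally, $\oW^\la_\mu$ is globally the product of an ordinary slice and an affine space only if $\mu$ is almost dominant (Theorem~\ref{converse}). Two computations are postponed to the Appendix.

\subsection{Origins of the methods}
The Euclid step is multiplication by the Lax matrix of the Toda chain, that is, the rank one case of the multiplication used in \cite{BFN,FKPRW,KPW}. The statement of Theorem~\ref{localization} is modelled on \cite{KPW}. Lemma~\ref{recognition} is a simple relative of the descriptions of Coulomb branches in \cite{Te,Kl}, and Lemma~\ref{fourier} is a version of \cite[Section~6(viii)]{BFN2}. The generation statements of the Appendix go back to \cite{BFN2,FT,We}. We prove all these in the form we need. Splitting off a Weyl algebra by locally nilpotent derivations is classical \cite[Section~4.7]{D}. Moving points by additive flows is the basic technique for flexible varieties \cite{AFKKZ}; our flows are only birational.

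\section{Definitions and Basic Properties}\label{defs}

\subsection{Main objects}
We follow the notation of \cite{KP}. Thus $T\subset G$ is a maximal torus, $\al_i$ are the simple coroots and $\al_i^\vee$ the simple roots. The irreducible representation of the Langlands dual group with highest weight $\la$ is $V^\la$. We may assume that $G$ is adjoint \cite[Remark~4.1]{KP}.

\begin{Prop}[\cite{BFN,MW,Z,KP} and {\cite[Lemma~2.8]{Kr}}]\label{slices}\leavevmode
\begin{enumerate}
\item The stratum $\CW^\nu_\mu\subset\oW^\la_\mu$ is irreducible of dimension $2\hgt(\nu-\mu)$. Its closure is $\oW^\nu_\mu$, and it is the smooth locus of this closure.
\item The strata are the symplectic leaves of $\oW^\la_\mu$.
\item $\oW^\la_\mu$ has a $T$-fixed point if and only if $\mu$ is a weight of $V^\la$.
\end{enumerate}
\end{Prop}

For dominant $\nu$ the stratum $\CW^\nu_\nu$ is a single point $z^\nu$. We write $\CD_\hbar(\BA^n)$ for the $\C[\hbar]$-algebra generated by $n$ mutually commuting pairs $x,\partial$ with $[\partial,x]=\hbar$, and $\CD_\hbar(\C^\times)=\CD_\hbar(\BA^1)[x^{-1}]$. Unadorned tensor products of algebras are over $\C[\hbar]$.

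\subsection{Coulomb branches}
An \emph{ordinary theory} consists of a connected reductive group $\bG$, a flavor torus $\bF$ (possibly trivial) and a representation $\bN$ of $\bG\times\bF$. It gives a lattice $\bN_\CO=\bN[[t]]$ in $\bN_\CK=\bN((t))$, where $t$ has loop weight $\hbar$. Its quantized Coulomb branch $\CA(\bG,\bN)$ is an algebra over $R=\C[\operatorname{Lie}\bF][\hbar]$, and $\CM(\bG,\bN)=\Spec(\CA(\bG,\bN)/\hbar)$ is an irreducible affine Poisson variety \cite{BFN2}.

We also allow the \emph{quiver theories with symmetrizers} of \cite[Section~2]{NW}. Let $c_{ji}=\langle\al_i^\vee,\al_j\rangle$ be a generalized Cartan matrix with $d_ic_{ij}=d_jc_{ji}$, $d_i\in\Z_{>0}$. Write $l_i=\langle\al_i^\vee,\la\rangle$ and $\la-\mu=\sum k_i\al_i$. Then $\bG=\prod\GL_{k_i}$, and the factor $\GL_{k_i}$ has its own loop variable $t_i$, of weight $d_i\hbar$. Orient the Dynkin diagram and put $g_{ij}=\gcd(c_{ij},c_{ji})$, $f_{ij}=|c_{ij}|/g_{ij}$ for adjacent $i,j$. The lattice $\bN_\CO$ is the sum of the $\Hom(\C^{l_i},\C^{k_i})[[t_i]]$ and, for each arrow $j\to i$, of $g_{ij}$ copies of
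\[
\Hom_{\C[[t]]}\big(\C^{k_j}[[t_j]],\C^{k_i}[[t_i]]\big),\qquad t=t_i^{f_{ij}}=t_j^{f_{ji}}.
\]
The torus $\bF$ may act diagonally on the $\C^{l_i}$ and rescale the arrows. The resulting algebra and variety are $\CA(\la,\mu)$ and $\CM(\la,\mu)$. Loop weights on a summand of $\bN_\CK$ are customarily shifted by a constant multiple of $\hbar$. This constant will play no role.

Let $\bT\subset\bG$ be a maximal torus, $\bW$ the Weyl group and $S=\C[\operatorname{Lie}(\bT\times\bF)][\hbar]$. The algebra of difference operators is
\[
\BD=\bigoplus_\ga\Frac(S)\,u^\ga,\qquad u^\ga\chi=(\chi+\langle\chi,\ga\rangle\hbar)\,u^\ga .
\]
Here $\ga$ runs over the coweights of $\bT$ and $\chi$ is a weight. In the presence of symmetrizers, $\hbar$ is replaced by $d_i\hbar$ for weights of $\GL_{k_i}$. We write $x=\sum x_\ga u^\ga$. A \emph{leading coweight} of $x\in\BD^\bW$ is a maximal dominant $\ga$ with $x_\ga\ne0$. An \emph{affine root} is a form $\beta+n\hbar$ with $\beta$ a root of $\bG$ and $n\in\Z$. Let $e(\cdot)$ denote the product of the weights of a representation, and put
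\[
e_\ga(\bN)=e\big(t^\ga\bN_\CO/(t^\ga\bN_\CO\cap\bN_\CO)\big),\qquad \delta_\ga=e\big(T_{t^\ga}\Gr_\bG^\ga\big).
\]

The following facts are in \cite[Sections~3(vii), 5, 6]{BFN2}, \cite[Appendix~A]{BFN} and \cite[Sections~2, 5]{NW}. They come from the localization theorem and the filtration of $\Gr_\bG$ by Schubert varieties.

\begin{Prop}\label{standard}
$\CA=\CA(\bG,\bN)$ is a subalgebra of $\BD^\bW$ with the following properties.
\begin{enumerate}
\item For $x\in\CA$, the denominator of each $x_\ga/e_\ga(\bN)$ is a product of affine roots.
\item If $\ga$ is a leading coweight of $x\in\CA$, then $x_\ga\in S^{\bW_\ga}e_\ga(\bN)/\delta_\ga$. For dominant $\ga$, every nonzero element of this set equals $x_\ga$ for some $x\in\CA$ whose only leading coweight is~$\ga$.
\item $\CA(\bG,\bN_1\oplus\bN_2)\subset\CA(\bG,\bN_2)$, and $\CA(\GL_k\times\bG',\bN')=\CA(\GL_k,0)\otimes\CA(\bG',\bN')$ if $\GL_k$ acts trivially on $\bN'$.
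\item Let $x\in\CA$, and let $\mathcal V$ be an equivariant vector bundle on a finite union of Schubert varieties containing all $t^\ga$ with $x_\ga\neq0$. Then $\sum e(\mathcal V_{t^\ga})x_\ga u^\ga\in\CA$.
\item Setting $\hbar=0$ identifies the function field of $\CM(\bG,\bN)$, as a Poisson field, with $\C(\operatorname{Lie}(\bT\times\bF)\times\bT^\vee)^\bW$.
\end{enumerate}
\end{Prop}

Part (4) describes the cap product with the Euler class of $\mathcal V$. Using (2) one can cancel a leading coefficient and repeat. We call this \emph{descending induction}. It terminates because only finitely many dominant coweights lie below a given one.

\subsection{Adding and dualizing matter}
Let $\bN=\bN_1\oplus\bN_2$, and assume that no weight of $\bN_{1,\CK}$ is a scalar multiple of an affine root. Let $\Sigma$ be the set of $\bW$-invariant products of weights of $\bN_{1,\CK}$.

\begin{Lem}\label{recognition}
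$\CA(\bG,\bN)$ is the set of $x\in\Sigma^{-1}\CA(\bG,\bN_2)$ such that no $x_\ga/e_\ga(\bN)$ has a pole along a weight of $\bN_{1,\CK}$.
\end{Lem}
\begin{proof}
Elements of $\CA(\bG,\bN)$ satisfy these conditions by Proposition~\ref{standard}(1),(3). Conversely, let $x$ satisfy them and let $\ga$ be a leading coweight. By Proposition~\ref{standard}(2) for $\bN_2$, the function $x_\ga\delta_\ga/e_\ga(\bN)$ is $\bW_\ga$-invariant and can have poles only along weights of $\bN_{1,\CK}$. By assumption it has none there, so it lies in $S^{\bW_\ga}$. Hence $x_\ga$ can be cancelled by an element of $\CA(\bG,\bN)$, and descending induction applies.
\end{proof}

Let $\bN^\vee_{1,\CO}$ be the annihilator of $\bN_{1,\CO}$ in the continuous dual of $\bN_{1,\CK}$. For an ordinary theory this replaces $\bN_1$ by $\bN_1^*$. For an arrow of a quiver it reverses the arrow, through the residue of the trace pairing.

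\begin{Lem}\label{fourier}
There is an automorphism $\sigma$ of $\BD$, identical on $\Frac S$, with $\sigma(e_\ga(\bN_1)u^\ga)=\pm e_\ga(\bN_1^\vee)u^\ga$. It maps $\CA(\bG,\bN_1\oplus\bN_2)$ onto $\CA(\bG,\bN_1^\vee\oplus\bN_2)$.
\end{Lem}
\begin{proof}
Write $N=\bN_{1,\CO}$. For invariant lattices $N_-\subset N_+$ with $N$ and $t^\ga N$ between them, put
\[
c_\ga=\frac{e(N_+/t^\ga N)}{e(N_+/N)}=\frac{e(N/N_-)}{e(t^\ga N/N_-)} .
\]
This does not depend on $N_\pm$. Conjugation by $u^\ga$ changes weights in the same way as multiplication by $t^\ga$, so $c_{\ga+\ga'}=c_\ga\,u^\ga c_{\ga'}u^{-\ga}$. Hence $\sigma(u^\ga)=c_\ga u^\ga$ defines an automorphism. We have $c_\ga e_\ga(\bN_1)=e(N/(N\cap t^\ga N))=\pm e_\ga(\bN_1^\vee)$.

Apply Proposition~\ref{standard}(4) to the bundles with fibers $N_+/gN$ and $gN/N_-$ over $[g]\in\Gr_\bG$, with $N_+$ large and $N_-$ small. Since $e(N_+/N)$ and $e(N/N_-)$ lie in $\Sigma$, both $\sigma$ and $\sigma^{-1}$ preserve $\Sigma^{-1}\CA(\bG,\bN_2)$. Now use Lemma~\ref{recognition} for $\bN_1$ and for $\bN_1^\vee$.
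\end{proof}

\subsection{Nodes and monopole operators}

\begin{Def}[Node]\label{node}
A theory has a \emph{node of rank $k$ with $m$ flavors} if
\[
\bG=\GL_k\times\bG',\qquad \bN_\CO=(\C^k\otimes L)\oplus\bN'_\CO,
\]
where $\GL_k$ acts only on $\C^k$ and $L$ is as follows. Let $t$ be the loop variable of $\GL_k$ and $h=d\hbar$ its weight. Then $L$ has a $\C[[t]]$-basis $\xi_1,\dots,\xi_m$ of vectors of weights $-\chi_1,\dots,-\chi_m$ such that:
\begin{itemize}
\item[(a)] $t^\eta L=\bigoplus_a t^{-n_a(\eta)}\C[[t]]\xi_a$ for each coweight $\eta$ of $\bG'$, with $n_a(\eta)\in\Z$;
\item[(b)] if $\chi_a-\chi_{a'}\in\Z h$, then $\chi_a=\chi_{a'}$ and $n_a=n_{a'}$.
\end{itemize}
Keeping $\bG',L,\bN'$ fixed and varying $k\geqslant0$, we obtain algebras $\CA_k$ and varieties $\CM_k$.
\end{Def}

Every ordinary theory $(\GL_k\times\bG',\Hom(M,\C^k)\oplus\bN')$ has a node with $\dim M$ flavors. Here $M$ and $\bN'$ are arbitrary representations of $\bG'\times\bF$, the $\chi_a$ are the weights of $M$ up to a common shift, and $n_a(\eta)=\langle\chi_a,\eta\rangle$.

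Every vertex $i$ of a quiver theory is also a node, once its outgoing arrows are reversed by Lemma~\ref{fourier}. Indeed, for an arrow $j\to i$ take the basis dual to the monomials $t_j^qv_s$, where $0\leqslant q<f_{ji}$ and $v_s$ is the standard basis of $\C^{k_j}$. Condition (a) holds because $t_j^n\C[[t_j]]$ is spanned by monomials. The corresponding $\chi_a$ are $w_{j,s}+qd_j\hbar$ up to a shift independent of $s$ and $q$, where $w_{j,s}$ is the weight of $v_s$. Since $d_j/d_i=f_{ij}/f_{ji}$ in lowest terms, (b) holds. The number of flavors is $m=l_i+\sum_{j\ne i}|c_{ji}|k_j$, so
\begin{equation}\label{balance}
m-2k_i=\langle\al_i^\vee,\mu\rangle .
\end{equation}
Lowering the rank by one replaces $\mu$ by $\mu+\al_i$.

At a node we have coordinates $w_1,\dots,w_k$ and shifts $u_1,\dots,u_k$, with $u_rw_s=(w_s+\delta_{rs}h)u_r$. For $\ga\in\Z^k$, condition (a) gives
\begin{equation}\label{euler}
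e_{(\ga,\eta)}(\C^k\otimes L)=\prod_{r,a}\ \prod_{1\leqslant q\leqslant n_a(\eta)-\ga_r}(w_r-\chi_a-qh).
\end{equation}
Put $A(z)=\prod_r(z-w_r)$ and $P(z)=\prod_a(z-\chi_a)$. For a polynomial $f$, set
\begin{gather*}
y_r=\frac1{\prod_{s\ne r}(w_r-w_s)}\,u_r,\qquad \bar y_r=\frac{P(w_r-h)}{\prod_{s\ne r}(w_r-w_s)}\,u_r^{-1},\\
E[f]=\sum_rf(w_r)y_r,\qquad F[f]=\sum_rf(w_r)\bar y_r .
\end{gather*}
By Proposition~\ref{standard}(2), $E[f]$ and $F[f]$ lie in $\CA_k$. We abbreviate $E=E[1]$, $F=F[1]$. In a quiver theory we add the vertex as a subscript. Changes of orientation affect $E_i[f]$ and $F_i[f]$ only by signs.

\begin{Prop}\label{dictionary}
In finite type, with $\bF$ trivial, there is a Poisson isomorphism $\CM(\la,\mu)\simeq\oW^\la_\mu$ with the following properties.
\begin{enumerate}
\item At a general point of $\CW^\nu_\mu$, the order of vanishing of $A_j(z)$ at $z=0$ is the coefficient of $\al_j$ in $\la-\nu$.
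\item For dominant $\mu$, the Poisson algebra $\C[\oW^\la_\mu]$ is generated by the coefficients of the $A_i(z)$ and by the $E_i[f]$, $F_i[f]$.
\end{enumerate}
\end{Prop}
\begin{proof}
The isomorphism is that of \cite[Theorem~3.10]{BFN} and \cite[Theorem~4.1]{NW}, composed with the diagram automorphism $-w_0$. It identifies $(A_j)_j$ with the factorization morphism. By construction \cite[Section~2(ii)]{BFN}, the restriction of that morphism to $\oW^\nu_\mu$ is the factorization morphism of $\oW^\nu_\mu$ plus the divisor $(\la-\nu)\cdot0$. Factorization morphisms are flat \cite[Lemma~2.7]{BFN}, which gives (1). Part (2) is the reduction modulo $\hbar$ of the surjection from the shifted Yangian over $\C[\hbar]$ onto $\CA(\la,\mu)$; see \cite[Appendix~B]{BFN}, \cite{We} and \cite[Section~5]{NW}.
\end{proof}

\section{Euclid's algorithm for one node}\label{euclid}

\subsection{The theory without matter}
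Let $\CT_k=\CA(\GL_k,0)$, an algebra over $\C[h]=\C[\hbar]$. Put $U=u_1\cdots u_k$ and
\[
\ell_r(z)=\prod_{s\ne r}\frac{z-w_s}{w_r-w_s},\qquad B(z)=\sum_r\ell_r(z)u_r=A(z)\sum_{n\geqslant0}E[z^n]z^{-n-1}.
\]
The coefficient of $z^{k-1}$ in $B$ is $E$. Let $\CZ_k\subset\CT_k$ be the $\C[h]$-subalgebra generated by the coefficients of $A$ and $B$. By Lemma~\ref{generation} of the Appendix, $U\in\CZ_k$ and $\CT_k=\CZ_k[U^{-1}]$. By Lemma~\ref{presentation}, the ordered monomials in these coefficients form a basis of $\CZ_k$, and the defining relations are
\begin{equation}\label{relations}
\begin{gathered}
[A(z),A(v)]=[B(z),B(v)]=0,\\
(z-v)[A(z),B(v)]=h\big(A(z)B(v)-A(v)B(z)\big).
\end{gathered}
\end{equation}

Write $\CT_1=\C[h]\langle p,b^{\pm1}\rangle$ with $bp=(p+h)b$, so that $\CT_1\simeq\CD_\hbar(\C^\times)$. Primes will denote elements of $\CT_{k-1}$; for $k=1$ we have $A'=U'=1$ and $B'=0$. The derivation $\operatorname{ad}b$ is locally nilpotent on any algebra $\CT_1\otimes\mathcal C$. So for a subalgebra $\mathcal B\ni b$, the algebra generated by $\mathcal B$ and $b^{-1}$ is the Ore localization $\mathcal B[b^{-1}]=\bigcup_Nb^{-N}\mathcal B$.

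\begin{Prop}\label{toda}
For $k\geqslant1$ there is an injective homomorphism $\phi\colon\CT_k\to\CT_1\otimes\CT_{k-1}$ with
\begin{equation}\label{step}
\phi(A)=A'(z)(z-p)+B'(z)b^{-1},\qquad\phi(B)=A'(z)b .
\end{equation}
It satisfies $\phi(E)=b$ and $\phi(U)\in\C^\times bU'$. Moreover $\phi(\CZ_k)[b^{-1}]=\CT_1\otimes\CZ_{k-1}$ and $\phi(\CT_k)[b^{-1}]=\CT_1\otimes\CT_{k-1}$.
\end{Prop}
\begin{proof}
Denote the right-hand sides of \eqref{step} by $\tilde A,\tilde B$, and put $\Theta=A'(z)B'(v)-A'(v)B'(z)$. By \eqref{relations}, $[A'(z),B'(v)]=h\Theta/(z-v)$ is symmetric in $z,v$. Hence also $\Theta=B'(v)A'(z)-B'(z)A'(v)$. We compute
\begin{align*}
[\tilde A(z),\tilde A(v)]&=b^{-1}\big((z-v)[A'(z),B'(v)]-h\Theta\big)=0,\\
[\tilde A(z),\tilde B(v)]&=hbA'(z)A'(v)-h\Theta/(z-v),\\
\tilde A(z)\tilde B(v)-\tilde A(v)\tilde B(z)&=(z-v)bA'(z)A'(v)-\Theta,
\end{align*}
and clearly $[\tilde B(z),\tilde B(v)]=0$. So \eqref{step} defines $\phi\colon\CZ_k\to\CT_1\otimes\CZ_{k-1}$.

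Modulo $h$, formula \eqref{step} is division of $A$ by $B$ with remainder, which is possible whenever $\deg B=k-1$. So $\phi$ is injective modulo $h$. It is then injective, because its source and target are free over $\C[h]$. After inverting $b$, we recover $A'$ from $\tilde B$, then $p$ from the coefficient of $z^{k-1}$ in $\tilde A$, and then $B'$. This proves the assertion about $\CZ_k$.

Conjugation by $U$ sends $A(z),B(z)$ to $A(z-h),B(z-h)$. Conjugation by $bU'$ does the same to $\tilde A,\tilde B$. Therefore $c=\phi(U)(bU')^{-1}$ commutes with $\phi(\CZ_k)$, hence with $\CT_1\otimes\CZ_{k-1}$. Since $c$ commutes with $p$ and $A'$, it is a rational function of $h,p,w'_r$. Since it commutes with $b$ and $E'$, it is $h$-periodic in $p$ and in each $w'_r$. Thus $c\in\C(h)^\times$.

Give $z,h,p,w_r,w'_r$ degree $1$, and put $\deg u_r=k-1$, $\deg u'_r=k$, $\deg b=0$. Then $\phi$ is homogeneous, and both $U$ and $bU'$ have degree $k(k-1)$. Hence $c\in\C^\times$. It follows that $\phi$ extends injectively to $\CT_k=\CZ_k[U^{-1}]$, and that $\phi(\CT_k)[b^{-1}]$ contains $U'^{-1}$.
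\end{proof}

\subsection{Matter as a B\'ezout identity}
Let $K\supset\C(h)$ be a field; a subscript $K$ denotes extension of scalars from $\C[h]$. The algebra $\CT_{k,K}$ lies in $\BD_k=\bigoplus_{\ga\in\Z^k}K(w)u^\ga$. In this subsection $P\in K[z]$ is any product of monic linear factors, and $F[f]$ is formed with this $P$. Put
\[
e_\ga(P)=\prod_r\ \prod_{1\leqslant q\leqslant-\ga_r}P(w_r-qh).
\]
Let $\CY_k(P)$ be the set of $x\in\CT_{k,K}$ such that no $x_\ga/e_\ga(P)$ has a pole along a hyperplane $w_r=\mathrm{const}$. It is a subalgebra, because $e_{\ga+\ga'}(P)$ divides $e_\ga(P)\,u^\ga e_{\ga'}(P)u^{-\ga}$. By Lemma~\ref{generation} it is generated by $\CZ_{k,K}$ and the $F[f]$.

\begin{Lem}\label{bezout}
Let $\mathcal R$ be a $K$-algebra containing $\BD_k$, and let $\CS\subset\mathcal R$ be a subalgebra containing $\CZ_{k,K}$. Then
\[
\CY_k(P)\subset\CS\quad\Longleftrightarrow\quad P\in A\,\CS[z]+B\,\CS[z].
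\]
\end{Lem}
\begin{proof}
Both sides hold for $k=0$, so let $k\geqslant1$. For $Q=\sum z^nQ_n\in\mathcal R[z]$ put $\ev_rQ=\sum w_r^nQ_n$. Then
\[
\ev_r(AQ)=0,\qquad\ev_r\big(B(z)Q(z+h)\big)=u_r\ev_rQ,
\]
and $Q=\sum_r\ell_r(z)\ev_rQ$ whenever $\deg Q<k$. Consider
\[
C(z)=\sum_r\ell_r(z)u_r^{-1}P(w_r)=A(z)\sum_{n\geqslant0}F[z^n]z^{-n-1}.
\]
The second expression shows that $\CY_k(P)\subset\CS$ if and only if $C\in\CS[z]$.

Suppose $C\in\CS[z]$. Since $A$ is monic, we can write $P(z)-B(z)C(z+h)=AD+Q$ in $\CS[z]$ with $\deg Q<k$. Every $\ev_r$ kills the left-hand side, so $Q=0$.

Conversely, suppose $P=AD+B(z)Q(z+h)$ with $D,Q\in\CS[z]$. Then $\ev_rQ=u_r^{-1}P(w_r)$. Write $Q=AD_1+Q_1$ in $\CS[z]$ with $\deg Q_1<k$. Then $\ev_rQ_1=\ev_rQ$, so $C=Q_1\in\CS[z]$.
\end{proof}

\begin{Prop}\label{rankone}
$\phi(\CY_k(P))[b^{-1}]=\CT_1\otimes\CY_{k-1}(P)$.
\end{Prop}
\begin{proof}
Consider a subalgebra $\CS$ with $\CT_1\otimes\CZ_{k-1,K}\subset\CS\subset\CT_1\otimes\CT_{k-1,K}$. It lies in $\CT_1\otimes\BD_{k-1}$. Through $\phi^{-1}$ it also lies in $\CT_{k,K}[E^{-1}]$, hence in the skew field of fractions of the Noetherian domain $\BD_k$. So Lemma~\ref{bezout} applies to $\CS$ in both ranks. By \eqref{step},
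\[
\phi(A)\CS[z]+\phi(B)\CS[z]=A'\CS[z]+B'\CS[z].
\]
Therefore $\CS$ contains $\phi(\CY_k(P))$ if and only if it contains $\CY_{k-1}(P)$. Each side of the asserted equality is the smallest $\CS$ with this property.
\end{proof}

\section{Rank $k$ vs rank $k-1$}\label{global}

Fix a theory with a node of rank $k\geqslant1$ and $m$ flavors. Let $S'$ and $\bW'$ be the analogues of $S$ and $\bW$ for $\bG'$. By Proposition~\ref{standard}(3), $\CA_k\subset\CT_k\otimes\CA_0$.

\subsection{Inverting a monopole operator}

\begin{Thm}\label{localization}
The map $\phi\otimes\mathrm{id}$ induces an isomorphism
\[
\CA_k[E^{-1}]\simeq\CT_1\otimes\CA_{k-1},
\]
which sends $E$ to $b$ and is the identity on $(S')^{\bW'}$. In particular $\operatorname{ad}E$ is locally nilpotent on $\CA_k$, and $\{E\ne0\}\subset\CM_k$ is Poisson isomorphic to $T^*\C^\times\times\CM_{k-1}$.
\end{Thm}
\begin{proof}
Take $K=\Frac S'$. Write an element of $\CT_k\otimes\CA_0$ as $x=\sum_\eta x_\eta u^\eta$, where $\eta$ runs over the coweights of $\bG'$ and $x_\eta\in\CT_{k,K}$. The map $\phi\otimes\mathrm{id}$, denoted again by $\phi$, acts on each $x_\eta$ separately and is injective.

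For each value $\chi$ among the $\chi_a$, let $m_\chi$ be its multiplicity, $n_\chi$ the corresponding function $n_a$, and $P_\chi=(z-\chi)^{m_\chi}$. Then \eqref{euler} reads
\[
e_{(\ga,\eta)}(\C^k\otimes L)=\prod_\chi e_{\ga-n_\chi(\eta)(1,\dots,1)}(P_\chi).
\]
The factors are pairwise coprime by Definition~\ref{node}(b). So Lemma~\ref{recognition} says that
\begin{equation}\label{criterion}
x\in\CA_k\quad\Longleftrightarrow\quad x_\eta U^{-n_\chi(\eta)}\in\CY_k(P_\chi)\ \text{ for all }\eta,\chi .
\end{equation}
Now let $y\in\CT_1\otimes\CT_{k-1}\otimes\CA_0$. Expand $y$ in a $\C[h]$-basis of $\CT_1$ and apply \eqref{criterion} in rank $k-1$. Since $\phi(U)$ differs from $U'$ by a unit of $\CT_1$, we get
\begin{equation}\label{criterion2}
y\in\CT_1\otimes\CA_{k-1}\quad\Longleftrightarrow\quad y_\eta\,\phi(U)^{-n_\chi(\eta)}\in\CT_1\otimes\CY_{k-1}(P_\chi)\ \text{ for all }\eta,\chi .
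\end{equation}
Proposition~\ref{rankone} now gives $\phi(\CA_k)\subset\CT_1\otimes\CA_{k-1}$.

Conversely, let $y\in\CT_1\otimes\CA_{k-1}$. Only finitely many $y_\eta$ are nonzero. By Propositions~\ref{toda} and~\ref{rankone}, for large $N$ we have $b^Ny=\phi(x)$ with $x\in\CT_k\otimes\CA_0$, and also
\[
b^Ny_\eta\,\phi(U)^{-n_\chi(\eta)}\in\phi(\CY_k(P_\chi))\quad\text{for all }\eta,\chi .
\]
Since $\phi$ is injective, $x$ satisfies \eqref{criterion}. Thus $\CT_1\otimes\CA_{k-1}=\phi(\CA_k)[b^{-1}]$.
\end{proof}

\begin{Cor}\label{symmetry}
There is an isomorphism from $\CA_k$ to the algebra of another theory with a node of rank $k$, which sends $F[f]$ to $\pm E[f(-z)]$. Moreover $\operatorname{ad}F$ is locally nilpotent, and $\CA_k[F^{-1}]\simeq\CT_1\otimes\CA_{k-1}$ by an isomorphism identical on $(S')^{\bW'}$.
\end{Cor}
\begin{proof}
Apply Lemma~\ref{fourier} to the summand $\C^k\otimes L$. Then apply the automorphism $g\mapsto{}^tg^{-1}$ of $\GL_k$, which sends $w_r,u_r$ to $-w_r,u_r^{-1}$. The effect is to replace $L$ by its dual lattice, which again satisfies Definition~\ref{node}, and to send $F[f]$ to $\pm E[f(-z)]$. Apply Theorem~\ref{localization} to the new theory, and undo the two operations in rank $k-1$.
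\end{proof}

\begin{Rem}
In finite type, with $\bF$ the maximal torus of $\prod\GL_{l_i}$, the algebra $\CA(\la,\mu)/(\hbar-1)$ is the truncated shifted Yangian $Y^\la_\mu$ \cite{We,NW}. So an isomorphism of the algebras in \cite[Theorem~1.5]{KPW} exists in all types without the reducedness conjecture. We do not compare it with the coproduct. At $\hbar=0$, Theorem~\ref{localization} proves the conjecture of Hilburn recorded in the introduction of \cite{KPW} for the first fundamental coweight of any node.
\end{Rem}

\subsection{Splitting off a Weyl algebra}

\begin{Lem}\label{commutator}
If $m<2k$, then $\big[E,F[z^{2k-1-m}]\big]=h$.
\end{Lem}
\begin{proof}
Let $g=z^{2k-1-m}$. For $r\ne s$, the elements $y_r$ and $g(w_s)\bar y_s$ commute, because
\[
(w_r-w_s)(w_s-w_r-h)=(w_s-w_r)(w_r-w_s+h).
\]
The products $y_r\,g(w_r)\bar y_r$ and $-g(w_r)\bar y_r\,y_r$ are the residues of
\[
\frac{h\,g(z+h)P(z)}{A(z)A(z+h)}
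\]
at $z=w_r$ and at $z=w_r-h$. So the commutator is the sum of all finite residues of this function. At infinity the function is $h/z+O(z^{-2})$.
\end{proof}

\begin{Thm}\label{ugly}
If $m=2k-1$, then $\CA_k\simeq\CA_{k-1}\otimes\CD_\hbar(\BA^1)$ as $R$-algebras.
\end{Thm}
\begin{proof}
By Lemma~\ref{commutator}, $[E,F]=h$. The algebra $\CA_k$ has no $h$-torsion and is commutative modulo $h$. So $\partial_1=h^{-1}[E,\cdot\,]$ and $\partial_2=h^{-1}[\,\cdot,F]$ are derivations of $\CA_k$. They commute, and they are locally nilpotent by Theorem~\ref{localization} and Corollary~\ref{symmetry}.

If $\partial$ is a locally nilpotent derivation of a $\C$-algebra and $\partial s=1$, then the algebra equals $\bigoplus_n(\ker\partial)s^n$, by induction on the order of nilpotence. Apply this to $(\partial_1,F)$ on $\CA_k$, and then to $(\partial_2,E)$ on $\ker\partial_1$. With $\mathcal C$ the joint centralizer of $E$ and $F$, we find
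\[
\ker\partial_1=\mathcal C[E],\qquad\CA_k=\bigoplus_{n,n'\geqslant0}\mathcal C\,E^nF^{n'}\simeq\mathcal C\otimes\CD_\hbar(\BA^1).
\]
The centralizer of $E$ in $\CA_k[E^{-1}]$ is therefore $\mathcal C[E^{\pm1}]$. The centralizer of $b$ in $\CT_1\otimes\CA_{k-1}$ is $\CA_{k-1}[b^{\pm1}]$. Theorem~\ref{localization} identifies these two algebras and sends $E$ to $b$. Passing to the quotients by $E-1$ and $b-1$ gives $\mathcal C\simeq\CA_{k-1}$.
\end{proof}

\begin{Thm}\label{almost}
Consider any symmetrizable Kac--Moody type. Let $\la$ be dominant and let $\mu\leqslant\la$ be almost dominant. Then $\mu$ has a dominant Weyl conjugate $\mu^+\leqslant\la$, and with $n=\hgt(\mu^+-\mu)$ there is an isomorphism of $R$-algebras
\[
\CA(\la,\mu)\simeq\CA(\la,\mu^+)\otimes\CD_\hbar(\BA^n).
\]
In particular $\CM(\la,\mu)\simeq\CM(\la,\mu^+)\times T^*\BA^n$ as Poisson varieties over $\operatorname{Lie}\bF$.
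\end{Thm}
\begin{proof}
We use induction on $\hgt(\la-\mu)$. There is nothing to prove if $\mu$ is dominant. Otherwise $\langle\al_i^\vee,\mu\rangle=-1$ for some $i$. By \eqref{balance}, $k_i\geqslant1$ and the node $i$ has $2k_i-1$ flavors. Theorem~\ref{ugly} replaces $\mu$ by $\mu+\al_i=s_i\mu\leqslant\la$ and splits off one factor $\CD_\hbar(\BA^1)$. The coweight $s_i\mu$ is almost dominant, since $\langle\al_i^\vee,s_i\mu\rangle=1$ and $s_i$ permutes the other positive real roots.
\end{proof}

\section{Covering of generalized slices by Darboux charts}\label{local}

From now on $\hbar=0$. Theorem~\ref{localization} and Corollary~\ref{symmetry} give product decompositions on the open sets $\{E\ne0\}$ and $\{F\ne0\}$. To reach the remaining points we move these sets by Hamiltonian flows.

\subsection{Rational Hamiltonian flows}

\begin{Def}[Local symmetries and tame functions]
Let $X$ be an irreducible affine Poisson variety. A \emph{local symmetry} is a Poisson isomorphism $\Omega_1\to\Omega_2$ between Zariski open subsets of $X$ that maps $\Omega_1\cap Y$ onto $\Omega_2\cap Y$ for each closed Poisson subvariety $Y$. A function $H\in\C[X]$ is \emph{tame} if $H=\psi(H_0)$, where $\psi$ is a Poisson automorphism of $\C(X)$, $H_0\in\C[X]$, and $\{H_0,\cdot\,\}$ is locally nilpotent on $\C[X]$.
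\end{Def}

\begin{Lem}\label{flow}
Let $\Omega\subset X$ be an open subset stable under all local symmetries, and let $I$ be the radical ideal of $X\setminus\Omega$. Then $\{H,I\}\subset I$ for every tame $H$.
\end{Lem}
\begin{proof}
Put $\xi=\{H,\cdot\,\}$ and $\xi_0=\{H_0,\cdot\,\}$. The homomorphism
\[
\exp(\tau\xi)=\psi\exp(\tau\xi_0)\psi^{-1}\colon\C(X)\to\C(X)[[\tau]]
\]
takes values in $\C(X)(\tau)$. It defines a birational Poisson automorphism $\Phi$ of $X\times\BA^1$ over $\BA^1$, whose inverse is given by $\exp(-\tau\xi)$.

For $f\in\C[X]$, the expansion of the rational function $\Phi^*f$ lies in $\C[X][[\tau]]$. For $x\in X$, the ring $\CO_{X,x}[[\tau]]$ is the $\tau$-adic completion of $\CO_{X\times\BA^1,(x,0)}$, so it is faithfully flat over that ring. The denominator of $\Phi^*f$ divides the numerator in the completion, hence also in the local ring. Thus $\Phi$, and likewise $\Phi^{-1}$, is regular along $X\times\{0\}$ and restricts to the identity there. So $\Phi$ is an isomorphism between two open neighbourhoods of $X\times\{0\}$. Its fibers $\Phi_\tau$ are Poisson isomorphisms between open subsets of $X$.

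For fixed $x$, the point $\Phi_\tau(x)$ is defined for $\tau$ in a Zariski neighbourhood of $0$. The function $f(\Phi_\tau(x))$ is rational in $\tau$, with Taylor series $\sum_n\tau^n(\xi^nf)(x)/n!$. The ideal of a closed Poisson subvariety is $\xi$-stable, so $\Phi_\tau$ and its inverse preserve that subvariety. Hence each $\Phi_\tau$ is a local symmetry. If $x\notin\Omega$ and $f\in I$, it follows that $f(\Phi_\tau(x))=0$ identically, and so $(\xi f)(x)=0$.
\end{proof}

\begin{Lem}\label{tame}
At any node, the functions $E[z^n]$ and $F[z^n]$ on $\CM_k$ are tame for all $n\geqslant0$.
\end{Lem}
\begin{proof}
The derivation $\{E,\cdot\,\}$ is locally nilpotent by Theorem~\ref{localization}. The substitution $u_r\mapsto w_r^nu_r$, with all other variables fixed, is Poisson and $\bW$-equivariant. By Proposition~\ref{standard}(5) it defines an automorphism of $\C(\CM_k)$, and it sends $E$ to $E[z^n]$. For $F[z^n]$ use Corollary~\ref{symmetry}.
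\end{proof}

\begin{Prop}\label{bad}
For any node with $m<2k$, the variety $\CM_k$ is covered by open subsets that admit Poisson open embeddings into $\CM_{k-1}\times T^*\BA^1$ over $\operatorname{Lie}\bF$.
\end{Prop}
\begin{proof}
Let $\Omega$ be the union of all such open subsets, and let $I$ be the ideal of its complement. Local symmetries preserve the fibers over $\operatorname{Lie}\bF$, so they preserve $\Omega$. By Theorem~\ref{localization}, $E\in I$. By Lemmas~\ref{flow} and~\ref{tame}, $\{F[z^{2k-1-m}],E\}\in I$. This is a nonzero constant by Lemma~\ref{commutator}.
\end{proof}

\begin{Cor}\label{sharp}
In any symmetrizable Kac--Moody type, let $\la$ be dominant and $\mu\leqslant\la$. There is a least dominant coweight $\mu^\sharp\geqslant\mu$, and $\CM(\la,\mu)$ is covered by open subsets that admit Poisson open embeddings into $\CM(\la,\mu^\sharp)\times T^*\BA^{\hgt(\mu^\sharp-\mu)}$.
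\end{Cor}
\begin{proof}
Suppose $\langle\al_i^\vee,\mu\rangle<0$. For dominant $\nu\geqslant\mu$ we have $\langle\al_i^\vee,\nu-\mu\rangle>0$, so $\nu\geqslant\mu+\al_i$. Thus $\mu$ and $\mu+\al_i$ lie below the same dominant coweights. Apply Proposition~\ref{bad} at $i$, using \eqref{balance}, and argue by induction on $\hgt(\la-\mu)$.
\end{proof}

\subsection{The local product theorem}
We return to finite type and take $\bF$ trivial.

\begin{Thm}\label{darboux}
Let $\la$ be dominant and let $\mu\leqslant\la$ be arbitrary. Let $x\in\oW^\la_\mu$ lie on the leaf $\CW^\nu_\mu$, and put $n=\hgt(\nu-\mu)$. Then there are a Zariski open neighbourhood $\Omega$ of $x$ and a Poisson open embedding
\[
\Omega\hookrightarrow\oW^\la_\nu\times T^*\BA^n
\]
that sends $x$ to $(z^\nu,0)$ and maps $\Omega\cap\CW^\kappa_\mu$ into $\CW^\kappa_\nu\times T^*\BA^n$ for every $\kappa$.
\end{Thm}
\begin{proof}
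By a \emph{chart} we mean a Poisson open embedding of an open subset of $\oW^\la_\mu$ into $\oW^\la_{\mu+\al_i}\times T^*\BA^1$, for some $i$ with $k_i>0$, that sends points of $\CW^\kappa_\mu$ to $\CW^\kappa_{\mu+\al_i}\times T^*\BA^1$ for every $\kappa$.

\emph{Step 1: the sets $\{E_i\ne0\}$ and $\{F_i\ne0\}$ carry charts.}
Each is Poisson isomorphic to $\oW^\la_{\mu+\al_i}\times T^*\C^\times$, by an isomorphism preserving $A_j(z)$ for $j\ne i$. By Proposition~\ref{slices}, the strata on both sides are the irreducible components of the loci where the Poisson structure has a given rank. So a nonempty piece of $\CW^\kappa_\mu$ corresponds to $\CW^{\kappa'}_{\mu+\al_i}\times T^*\C^\times$ for some $\kappa'$. By Proposition~\ref{dictionary}(1), $\kappa-\kappa'$ is a multiple of $\al_i$. Comparing dimensions gives $\kappa=\kappa'$.

\emph{Step 2: every point of a leaf of positive dimension lies in a chart.}
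Let $Z$ be the complement of the union of the domains of all charts, and let $I$ be its radical ideal. Local symmetries preserve the strata, so they preserve this union. By Step~1, $E_i,F_i\in I$. By Lemmas~\ref{flow} and~\ref{tame}, $I$ is stable under brackets with all $E_i[f]$ and $F_i[f]$. If $\mu$ is not dominant, then \eqref{balance} and Lemma~\ref{commutator} give $1\in I$, so $Z$ is empty.

Suppose that $\mu$ is dominant. The coefficient of $v^{k_i}$ in the last relation of \eqref{relations} gives $\{A_i(z),E_i\}=d_iB_i(z)$. Also $\{B_i(z),E_i\}=0$. So the series $\mathcal E_i=B_i/A_i=\sum_qE_i[z^q]z^{-q-1}$ satisfies
\[
\{E_i,\mathcal E_i\}=d_i\,\mathcal E_i^2 .
\]
The coefficients of the left-hand side lie in $I$. Hence $\mathcal E_i$ vanishes at every point of $Z$, that is, all $E_i[f]$ lie in $I$. The same argument applies to the $F_i[f]$ by Corollary~\ref{symmetry}. Therefore $I$ contains the Lie algebra $\mathfrak l$ generated by all these functions.

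The power sums $\pi_{j,q}=\sum_rw_{j,r}^q$ Poisson commute. They normalize $\mathfrak l$, because
\[
\{E_i[f],\pi_{j,q}\}=\delta_{ij}\,qd_i\,E_i[z^{q-1}f],\qquad\{F_i[f],\pi_{j,q}\}=-\delta_{ij}\,qd_i\,F_i[z^{q-1}f].
\]
So $\mathfrak l$ and the $\pi_{j,q}$ span a Lie algebra. By Proposition~\ref{dictionary}(2) they generate $\C[\oW^\la_\mu]$ as a commutative algebra. The bracket of any two of these generators lies in $\mathfrak l\subset I$. Thus the Poisson structure vanishes at every point of $Z$, and $Z$ meets no leaf of positive dimension.

\emph{Step 3: induction on $n$.}
If $n=0$, then $\mu=\nu$ and $x=z^\nu$, and we take the identity map. If $n>0$, Step~2 gives a chart sending $x$ to a point $(x',y)$ with $x'\in\CW^\nu_{\mu+\al_i}$. Compose it with the embedding provided by the induction hypothesis at $x'$ and with the translation of $T^*\BA^1$ by $-y$.
\end{proof}

\begin{Cor}\label{atlas}
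For all $\mu\leqslant\la$, the symplectic variety $\CW^\la_\mu$ is covered by Zariski open subsets symplectomorphic to open subsets of $T^*\BA^{\hgt(\la-\mu)}$. This applies in particular to the spaces $\CW^0_\mu$ of based maps from $\mathbb P^1$ to the flag variety. If $\la_1,\dots,\la_N$ are minuscule, then for every $\mu$ the convolution diagram $\widetilde{\CW}^{\underline\la}_\mu$ of \cite[Section~5]{KP} is covered by open subsets isomorphic to open subsets of an affine space.
\end{Cor}
\begin{proof}
For the first assertion take $\nu=\la$ in Theorem~\ref{darboux}. By \cite[Proposition~5.7, Theorem~5.23]{KP}, the convolution diagram has an open covering by products $\prod_a\oW^{\la_a}_{\mu_a}$. For minuscule $\la_a$ we have $\oW^{\la_a}_{\mu_a}=\CW^{\la_a}_{\mu_a}$, so the first assertion applies to each factor.
\end{proof}

\begin{Rem}
In Kac--Moody type our local result is Corollary~\ref{sharp}. We make no claim there about the transversal slices to individual leaves. Steps~1 and~2 above use Propositions~\ref{slices} and~\ref{dictionary}, which are statements in finite type.
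\end{Rem}

\subsection{When the decomposition is global}

\begin{Thm}\label{converse}
For dominant $\la$ and $\mu\leqslant\la$, the following are equivalent.
\begin{enumerate}
\item The coweight $\mu$ is almost dominant.
\item $\mu^+\leqslant\la$, and $\oW^\la_\mu\simeq\oW^\la_{\mu^+}\times T^*\BA^{\hgt(\mu^+-\mu)}$ as Poisson varieties.
\item $\oW^\la_\mu\simeq\oW^{\la'}_{\nu}\times\BA^N$ as varieties, for some $N$ and some dominant $\nu\leqslant\la'$.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorem~\ref{almost} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear. Assume (3).

For a reduced variety $X$, let $X_{\min}$ be the last nonempty term of the sequence $X$, $\operatorname{Sing}X$, $\operatorname{Sing}\operatorname{Sing}X,\dots$, all taken with reduced structure. By Proposition~\ref{slices}(1), the singular locus of a closed union of strata is the union of its non-maximal strata. Hence $(\oW^{\la'}_\nu\times\BA^N)_{\min}=\{z^\nu\}\times\BA^N$, while $(\oW^\la_\mu)_{\min}$ is a disjoint union of closed strata. By (3) it is a single closed stratum $\CW^\kappa_\mu=\oW^\kappa_\mu\simeq\BA^N$.

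This stratum has Euler characteristic $1$, so it contains a $T$-fixed point. By Proposition~\ref{slices}(3), $\mu$ is a weight of $V^\kappa$, and so $\mu\leqslant\mu^+\leqslant\kappa$. Since the stratum is closed, $\kappa$ is minimal among the dominant coweights above $\mu$. Therefore $\kappa=\mu^+$, and no dominant $\kappa'$ satisfies $\mu\leqslant\kappa'<\mu^+$. By \cite[Proposition~6.3]{KP}, this last condition is equivalent to (1).
\end{proof}

\section{Appendix: two computations with difference operators}

We use the notation of Section~\ref{euclid}.

\begin{Lem}\label{generation}
The algebra $\CY_k(P)$ is generated by $\CZ_{k,K}$ and the $F[f]$. Moreover $U\in\CZ_k$ and $\CT_k=\CZ_k[U^{-1}]$.
\end{Lem}
\begin{proof}
For a symmetric polynomial $f$ in $n$ variables, $1\leqslant n\leqslant k$, put
\[
\mathsf E_n[f]=\sum_{|J|=n}\frac{f(w_J)}{\prod_{r\in J,\,s\notin J}(w_r-w_s)}\prod_{r\in J}u_r .
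\]
Define $\mathsf F_n[f]$ in the same way, with $P(w_r-h)u_r^{-1}$ in place of $u_r$.

All $E[f]$ lie in $\CZ_k$. For $g=f_1(x_1)\cdots f_n(x_n)$ we have
\[
E[f_1]\cdots E[f_n]=\sum_{r_1,\dots,r_n}g(x_1,\dots,x_n)\,y_{r_1}\cdots y_{r_n},
\]
where $x_a=w_{r_a}+h\cdot\#\{c<a:r_c=r_a\}$. By linearity the right-hand side lies in $\CZ_k$ for every polynomial $g$ over $\C[h]$. Take
\[
g=f\prod_{c<a}(x_c-x_a)(x_a-x_c-h).
\]
Terms with a repeated index vanish. In the other terms, the product cancels the denominators that involve two of the indices $r_a$. The sum is therefore $n!\,\mathsf E_n[f]$. So $\mathsf E_n[f]\in\CZ_k$, and in particular $U=\mathsf E_k[1]\in\CZ_k$. The same computation with $-h$ in place of $h$ expresses $\mathsf F_n[f]$ through the $F[f]$.

Let $\ga\in\Z^k$ be dominant. Write it as a sum of vectors $(1^n,0^{k-n})$ and $(0^{k-n},(-1)^n)$, with no cancellation in any coordinate. Multiply the corresponding operators $\mathsf E_n[f]$ and $\mathsf F_n[f]$, ordering those of each kind by decreasing $n$. For dominant $\ga',\ga''$ with $\ga'_r\ga''_r\geqslant0$ for all $r$, the formula $\delta_\ga=\prod_{r<s}\prod_{0\leqslant q<\ga_r-\ga_s}(w_r-w_s+qh)$ gives
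\[
\frac{e_{\ga'}(P)}{\delta_{\ga'}}u^{\ga'}\cdot\frac{e_{\ga''}(P)}{\delta_{\ga''}}u^{\ga''}=\frac{e_{\ga'+\ga''}(P)}{\delta_{\ga'+\ga''}}u^{\ga'+\ga''}.
\]
So the only leading coweight of our product is $\ga$. Its coefficient is $\pm e_\ga(P)/\delta_\ga$ times the product of the polynomials $f$, each with all its variables shifted by one constant. These products span $K[w]^{\bW_\ga}$ over the symmetric polynomials in $w_1,\dots,w_k$. Indeed, the power sums of each block of $\ga$ are linear combinations of the total power sums and the power sums of the segments used. Descending induction proves the first assertion.

The same induction over $\C[h]$, using only the $\mathsf E_n[f]$, shows that $\CZ_k$ contains every element of $\CT_k$ supported in $\Z_{\geqslant0}^k$. Since $U^{\pm1}\in\CT_k$, we get $\CT_k=\CZ_k[U^{-1}]$.
\end{proof}

\begin{Lem}\label{presentation}
The relations \eqref{relations} are defining relations of $\CZ_k$. The monomials in the non-leading coefficients of $A$, multiplied on the right by the monomials in the coefficients of $B$, form a $\C[h]$-basis of $\CZ_k$.
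\end{Lem}
\begin{proof}
The coefficients of $A$ commute. From $B(v)=\sum_r\frac{A(v)}{v-w_r}y_r$ we get
\[
[A(z),B(v)]=h\sum_r\frac{A(z)A(v)}{(z-w_r)(v-w_r)}\,y_r,
\]
which is the last relation in \eqref{relations}. The coefficient of $u_r^2$ in $B(z)B(v)$ is symmetric in $z,v$. For $r\ne s$, the coefficient of $u_ru_s$ is a symmetric factor times
\[
\frac{(z-w_s)(v-w_r-h)}{(w_r-w_s)(w_s-w_r-h)}+\frac{(z-w_r)(v-w_s-h)}{(w_s-w_r)(w_r-w_s-h)} .
\]
Subtracting the same expression with $z$ and $v$ exchanged gives $\frac{z-v}{w_r-w_s}+\frac{z-v}{w_s-w_r}=0$. So $[B(z),B(v)]=0$.

The last relation in \eqref{relations} moves coefficients of $B$ to the right of coefficients of $A$. Hence the stated monomials span the algebra defined by \eqref{relations}. They are linearly independent in $\CZ_k$, because at $h=0$ these $2k$ coefficients are algebraically independent functions of the $w_r$ and $u_r$.
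\end{proof}

\end{document}
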